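# Cannon–Thurston maps and a combination theorem for metric bundles without sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna and Sardar proved that the pullback of a hyperbolic metric bundle along a quasi-isometric embedding is hyperbolic and admits a Cannon–Thurston map. They assume that the fibers are uniformly hyperbolic and have coarsely surjective barycenter maps. We remove the barycenter hypothesis from this theorem, and also from the Mj–Sardar combination theorem. We then allow arbitrary Lipschitz maps of the base: a hyperbolic pullback satisfies Mitra's criterion if and only if the base map does. We also treat bundle morphisms that are not pullbacks. The proofs use no global sections, which need not exist.

## 1. Introduction

### 1.1 Setting

Graphs are connected, have edges of length 1, and need not be locally finite. Points are vertices, and maps are defined on vertices.

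A **bundle** will mean a metric graph bundle [MS] with uniformly hyperbolic fibers. This is a surjective simplicial map $\pi:X\to B$ such that, for some $\delta$ and some nondecreasing function $\eta\ge1$:

- each fiber $F_b=\pi^{-1}(b)$ is connected and is $\delta$-hyperbolic in its path metric $d_b$;
- $d_b(x,y)\le\eta(d_X(x,y))$ for $x,y\in F_b$;
- if $b,b'$ are adjacent, every point of $F_b$ has a neighbor in $F_{b'}$.

All fibers are quasi-isometric, so either all are bounded or all are unbounded.

Let $\alpha$ map an interval of integers to $B$. A **$K$-lift** of $\alpha$ is a map $\sigma$ with $\pi\sigma=\alpha$ and $d_X(\sigma(t),\sigma(t+1))\le K$. The **width** of two lifts is $w(t)=d_{\alpha(t)}(\sigma(t),\sigma'(t))$. The bundle **flares** if for each $K$ there are $n,M\ge1$ and $\nu>1$ such that any two $K$-lifts of a geodesic $\alpha:[-n,n]\to B$ satisfy
$$w(0)\ge M\ \Longrightarrow\ \max\{w(-n),w(n)\}\ge\nu\,w(0).$$
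This is equivalent to the flaring condition of [MS, KS].

A **morphism** from $p:Y\to A$ to $\pi:X\to B$ is a pair of Lipschitz maps $f:Y\to X$ and $g:A\to B$ with $\pi f=gp$. It restricts to **fiber maps** $f_a:p^{-1}(a)\to F_{g(a)}$. Every Lipschitz map $g$ has a **pullback** [KS, §3.2]. We use only that a pullback is a morphism whose fiber maps are uniform quasi-isometries.

For sequences in a hyperbolic graph with base point $o$, write $y_n\sim y_n'$ if the Gromov products $(y_n|y_n')_o$ tend to infinity. A Lipschitz map $h:Y\to Z$ of hyperbolic graphs satisfies **Mitra's criterion** if
$$y_n\sim y_n'\ \Longrightarrow\ h(y_n)\sim h(y_n').\tag{M}$$
Condition (M) implies that the Cannon–Thurston (CT) map $\partial Y\to\partial Z$ exists; see [M2, Lemma 2.1] and [KS, §2.4]. For locally finite $Y$ the converse holds by compactness.

A Lipschitz map $h$ is **proper** if preimages of bounded sets are bounded. Condition (M) implies properness. The map is a **coarse embedding** if $d(x,y)$ is bounded by a function of $d(hx,hy)$.

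### 1.2 Previous results

Let (Bar) be the hypothesis that the barycenter maps $\partial^3F_b\to F_b$ are uniformly coarsely surjective.

Assuming (Bar), Mj and Sardar [MS] constructed global quasi-isometric sections and proved that a flaring bundle over a hyperbolic base is hyperbolic. They also obtained CT maps for fibers, extending Mitra's theorem for normal subgroups [M1]. They proved the necessity of flaring without (Bar).

The main theorem of Krishna and Sardar [KS, Theorem 5.2] is the following.

> If $X$ is a hyperbolic bundle satisfying (Bar) and $g:A\to B$ is a Lipschitz quasi-isometric embedding, then the pullback $Y$ is hyperbolic and $Y\to X$ admits a CT map.

Krishna [K] proved a relatively hyperbolic analogue.

When the base is a tree, (Bar) is unnecessary. The combination theorem is then due to Bestvina and Feighn [BF]. CT maps were obtained for vertex spaces by Mitra [M2], for subtrees of spaces by Kapovich and Sardar [KaS], and for subtrees of subspaces, under fiberwise hypotheses, by Halder and Sardar [HS].

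Over general bases, the results I know of rely on global sections. For example, Halder's combination theorem [H] retains (Bar). The recent theorem of Dowdall, Durham, Leininger, Russell and Sisto [DDLRS] allows improperly embedded fibers but assumes a family of sections.

### 1.3 New results

None of the following statements assumes (Bar) or the existence of sections.

**Theorem A (pullbacks).** *Let $X\to B$ be a bundle with $X$ hyperbolic. Let $g:A\to B$ be Lipschitz, and let $f:Y\to X$ be the pullback.*

1. *If $g$ is a quasi-isometric embedding, then $Y$ is hyperbolic and $f$ satisfies* (M). *In particular, $f$ admits a CT map.*
2. *Suppose only that $Y$ is hyperbolic. Then $A$ and $B$ are hyperbolic, and $f$ satisfies* (M) *if and only if $g$ does. If the fibers are unbounded, this happens if and only if $g$ is proper.*
3. *If the fibers are unbounded and $g$ is a coarse embedding, then $Y$ is hyperbolic if and only if $g$ is a quasi-isometric embedding.*

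Part (1) is the Krishna–Sardar theorem without (Bar). Hyperbolicity of the fibers cannot also be dropped, since $A$ may be a point. Part (2) replaces the hypothesis on $g$ by a necessary and sufficient one. To prove that $Y$ is hyperbolic we need a new combination theorem.

**Theorem B (combination).** *The total space of a bundle is hyperbolic if and only if the base is hyperbolic and the bundle flares.*

**Theorem C (morphisms).** *Let $(f,g)$ be a morphism from a bundle $Y\to A$ to a bundle $X\to B$, with $X$ hyperbolic.*

1. *Suppose $g$ is a quasi-isometric embedding. If the fiber maps are uniform coarse embeddings, then $Y$ is hyperbolic. Whenever $Y$ is hyperbolic and a single fiber map satisfies* (M), *so does $f$.*
2. *Suppose $Y$ is hyperbolic with unbounded fibers, and the fiber maps are uniform quasi-isometric embeddings. Then $f$ satisfies* (M) *if and only if it is proper. Moreover, if $g$ is a coarse embedding, it is a quasi-isometric embedding.*

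The statements about (M) rest on a criterion in which the target is arbitrary.

**Theorem D (extension criterion).** *Let $Y\to A$ be a bundle with $Y$ hyperbolic, let $F$ be a fiber, and let $o\in F$. A Lipschitz map $h$ from $Y$ to a hyperbolic graph satisfies* (M) *if and only if both of the following hold.*

- **(V)** *The restriction $h|_F$ satisfies* (M) *for the path metric of $F$.*
- **(H)** *For each $K$, if $\sigma_n$ are $K$-lifts of finite geodesics with $d(o,\sigma_n)\to\infty$, then their endpoints $s_n,e_n$ satisfy $h(s_n)\sim h(e_n)$.*

**Corollary E.** *Let $N$ be a hyperbolic normal subgroup of a hyperbolic group $G$. Let $H\le G$ be finitely generated, with $H\cap N$ infinite and quasiconvex in $N$. Then $H$ is hyperbolic if and only if its image in $G/N$ is undistorted. In that case $H\to G$ admits a CT map.*

In particular, if $N$ is infinite, every hyperbolic subgroup containing $N$ admits a CT map. In [KS, Theorem 6.1] it is assumed that $H\supseteq N$ and that $H/N$ is undistorted.

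Section 8 gives a hyperbolic bundle with no coarsely Lipschitz section. Results for length metric bundles follow from those for graph bundles by the approximation in [KS, Propositions 4.1 and 4.2], which does not use (Bar).

## 2. Preliminaries

The letter $C$ denotes a constant that may change from line to line. It depends only on the constants of the bundles and morphisms involved, including hyperbolicity and flaring constants when these are assumed, and on parameters $K,k,D$ in the statement being proved. The word "uniform" has the same meaning. We write $[x,y]_b$ for a geodesic in $F_b$ and $N_r$ for an $r$-neighborhood.

A $k$-quasigeodesic is a map $\alpha$ on an interval of integers with
$$|s-t|/k-k\le d(\alpha(s),\alpha(t))\le k|s-t|.$$
Since $\pi$ is 1-Lipschitz, $K$-lifts of $k$-quasigeodesics are uniform quasigeodesics. Every path in $B$ has a 1-lift through any given point above it.

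### 2.1 Quoted facts

We use these standard properties of hyperbolic graphs [BH, CDP].

- **(G1)** A $k$-quasigeodesic is at Hausdorff distance at most $C$ from any geodesic with the same endpoints. A path that is a $k$-quasigeodesic on every subinterval of a sufficiently large fixed length is a $C$-quasigeodesic.
- **(G2)** The numbers $(x|y)_o$ and $d(o,[x,y])$ differ by at most $C$. If $R\le(x|y)_o$, the points of $[o,x]$ and $[o,y]$ at distance $R$ from $o$ are within $C$ of each other. The relation $\sim$ is transitive.
- **(G3)** A geodesic $[x_0,x_m]$ lies within $C\log(m+1)$ of $\bigcup_{i<m}[x_i,x_{i+1}]$.
- **(G4)** Nearest-point projection $u\mapsto\bar u$ to a geodesic $\lambda$ is coarsely Lipschitz. There is a uniform $C_0$ such that $[u,z]$ passes within $C_0$ of $\bar u$ for all $z\in\lambda$. If $d(\bar u,\bar v)>C_0$, then $[u,v]$ passes within $C_0$ of both $\bar u$ and $\bar v$.
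- **(G5)** In a geodesic quadrilateral, some two opposite sides are at distance at most $C$.

We also use two published theorems.

**Cycle criterion** [HM, Proposition 5.1]. *A connected graph is hyperbolic if and only if its 18-bi-Lipschitz embedded cycles have bounded length.*

**Bestvina–Feighn theorem** ([BF]; see [KaS] for general trees of spaces). *A tree of uniformly hyperbolic spaces with uniformly quasi-isometrically embedded edge spaces is hyperbolic if it satisfies the flaring condition.*

We need only the consequence that flaring bundles over finite intervals, with the same $\delta$, $\eta$ and flaring constants, are *uniformly* hyperbolic. To see the uniformity, take any sequence of such bundles and join each to the next by a single edge between end fibers. The result is a ray of spaces containing each bundle isometrically. It still flares after increasing $M$, because two $K$-lifts of length $2n$ that cross a joining edge have bounded width.

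### 2.2 Lifts

**Lemma 2.1.** *If $d_B(b,b')=m$, there is an $\eta(3)^m$-Lipschitz map $F_b\to F_{b'}$ moving each point a distance $m$ in $X$.*

*Suppose $x,y\in F_b$ and $x',y'\in F_{b'}$ satisfy $d_X(x,x'),d_X(y,y')\le D$. Then $d_{b'}(x',y')\le Cd_b(x,y)+C$, and $[x,y]_b$ lies within $C$ of $[x',y']_{b'}$ in $X$.*

*Proof.* Along a geodesic from $b$ to $b'$, send each point to a neighbor in the next fiber. Each step is $\eta(3)$-Lipschitz. Construct a map in the opposite direction in the same way. The two compositions move points by at most $\eta(2m)$ in their fibers.

In the second assertion $m\le D$, so the map is a uniform quasi-isometry. It sends $x,y$ to within fiber distance $\eta(2D)$ of $x',y'$. Apply (G1) in $F_{b'}$. ∎

Given two $K$-lifts $\sigma,\sigma'$ of $\alpha$, choose **rungs** $\lambda_t=[\sigma(t),\sigma'(t)]_{\alpha(t)}$. Their union is a ladder in the sense of Mitra [M1, M2]. Lemma 2.1 and induction give the following.

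**Lemma 2.2.** *Each point of $\lambda_t$ is within $C$ of each adjacent rung. Hence through each point of the ladder there is a $C$-lift of $\alpha$ contained in the ladder.* ∎

**Lemma 2.3 (transfer).** *Let $\sigma$ be a $K$-lift of a $k$-quasigeodesic $\alpha$, and let $\alpha'\subset N_D(\alpha)$ be a geodesic. Choose $t(s)$ with $d_B(\alpha'(s),\alpha(t(s)))\le D$. Choose $\sigma'(s)\in F_{\alpha'(s)}$ within $D$ of $\sigma(t(s))$. Then $\sigma'$ is a $C$-lift of $\alpha'$.*

*Proof.* The points $\sigma'(s)$ exist by path lifting, and $|t(s+1)-t(s)|\le k(2D+1+k)$. ∎

Write $z\to_K x$ if some geodesic from $\pi z$ to $\pi x$ has a $K$-lift that starts at $z$ and ends within $K$ of $x$. Then
$$d_X(z,x)\le K\,(d_B(\pi z,\pi x)+1).\tag{2.1}$$
A **foot** of $x$ in $F_b$ is the initial point of a 1-lift, ending at $x$, of a geodesic from $b$ to $\pi x$.

**Lemma 2.4.** *Suppose $B$ is hyperbolic and $d_X(x,y)\le D$.*

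*(a) If $z\to_K x$, then $z\to_C y$, along any prescribed geodesic from $\pi z$ to $\pi y$.*

*(b) If $u,v\in F_b$ satisfy $u\to_K x$ and $v\to_K y$, then $z\to_C x$ for every $z\in F_b$ within fiber distance $D$ of $[u,v]_b$.*

*Proof.* (a) The prescribed geodesic lies uniformly near the given one. Transfer the lift, keeping its initial point.

(b) By (a), one geodesic from $b$ to $\pi x$ has $C$-lifts starting at $u$ and at $v$ and ending near $x$. The last rung of their ladder has bounded length and lies near $x$. Apply Lemma 2.2 to a point of $[u,v]_b$ nearest to $z$, and replace the initial point of the resulting lift by $z$. ∎

## 3. Consequences of hyperbolicity

The next lemma extends the necessity of flaring [MS, Proposition 5.8] to morphisms.

**Lemma 3.1.** *Let $(f,g)$ be a morphism from $Y\to A$ to $X\to B$. Suppose $X$ is hyperbolic, $g$ is a quasi-isometric embedding, and the fiber maps are uniform coarse embeddings. Then $Y$ flares. The same holds with geodesics of $A$ replaced by $k$-quasigeodesics, for any fixed $k$.*

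*Proof.* We first prove the following for $K$-lifts $\sigma,\sigma'$ of $k$-quasigeodesics.

$(*)$ *There is $M$ such that for every $W$ there is $n$ for which $w(\pm n)\le W$ implies $w(0)\le M$.*

The maps $f\sigma,f\sigma'$ are uniform quasigeodesics in $X$, since they are Lipschitz and project to uniform quasigeodesics in $B$. Their corresponding endpoints are within $CW$ of each other. If $n$ is large in terms of $W$, slimness of quadrilaterals puts $f\sigma(0)$ within $C$ of some $f\sigma'(t)$, with $C$ independent of $W$. Projecting to $B$ bounds $|t|$. This bounds $d_X(f\sigma(0),f\sigma'(0))$, and hence $w(0)$, proving $(*)$.

Now take two $K$-lifts and orient their rungs from $\sigma$ to $\sigma'$. For $s=t\pm1$, choose $\psi:\lambda_t\to\lambda_s$ moving points by at most $C$. Suppose $z'\le z$ on $\lambda_t$. Lemma 2.1, applied to the initial segments ending at $z$ and $\psi(z)$, shows that $\psi(z')$ exceeds $\psi(z)$ by at most $C$. Therefore
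$$z\mapsto\max_{z'\le z}\psi(z')$$
is an order-preserving map that moves points by at most a uniform $K'$. Iterating these maps outwards from $\lambda_0$ gives $K'$-lifts through all points of $\lambda_0$, weakly ordered in the same way on every rung.

Take an integer $M$ from $(*)$ for $K'$, put $\ell=M+1$, and take $n$ for $W=8\ell$. Suppose that $w(0)\ge\ell$ and $w(\pm n)<2w(0)$. Put $m=\lfloor w(0)/\ell\rfloor$, and consider the ordered lifts through the points at positions $0,\ell,\dots,m\ell$ on $\lambda_0$. The widths $w_j$ of consecutive pairs satisfy
$$\sum_{j=1}^m\bigl(w_j(-n)+w_j(n)\bigr)\le w(-n)+w(n)<4w(0)<8m\ell .$$
Some $j$ therefore has $w_j(\pm n)\le8\ell$, while $w_j(0)=\ell>M$. This contradicts $(*)$. So flaring holds with threshold $\ell$ and $\nu=2$. ∎

**Lemma 3.2.** *If $X$ is hyperbolic, so is $B$.*

*Proof.* Parametrize an 18-bi-Lipschitz cycle of length $\ell$ periodically by $\alpha:\mathbb Z\to B$. On intervals of length at most $\ell/2$, it is an 18-quasigeodesic. Let $\sigma$ be a 1-lift. Then $\sigma'(t)=\sigma(t+\ell)$ is another 1-lift.

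Their width is integer valued and at most $\eta(\ell)$, so it attains a maximum. Apply Lemma 3.1 to the identity morphism, with $k=18$ and $K=1$, to get flaring constants $n,M$. If $\ell\ge4n$, the maximum width is less than $M$. Thus $d_X(\sigma(0),\sigma(\ell))<M$.

For large $\ell$, however, (G1) makes $\sigma$ a quasigeodesic with constant independent of $\ell$. Hence $\ell$ is bounded, and the cycle criterion applies. ∎

These two lemmas prove the "only if" part of Theorem B.

## 4. The combination theorem

In this section $B$ is hyperbolic and $X$ flares.

If two $K$-lifts of a finite geodesic have width at most $D$ at both ends, then all their widths are at most $C$. Indeed, a maximum of size at least $M$ can occur only within $n$ of an end. We call this the *maximum principle*.

For a finite geodesic $\alpha\subset B$, give $X_\alpha=\pi^{-1}(\alpha)$ its own path metric. These spaces are uniformly hyperbolic by the Bestvina–Feighn theorem. Points of $X_\alpha$ at distance at most $D$ in $X$ are at distance at most $D+\eta(2D)$ in $X_\alpha$. In particular, $K$-lifts of $\alpha$ are uniform quasigeodesics in $X_\alpha$.

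**Lemma 4.1.** *Let $x\in X$, and let $b$ be a nearest point of $\alpha$ to $\pi x$. Let $\lambda$ be a geodesic of $F_b$ such that $z\to_K x$ for all $z\in\lambda$. Then $\lambda$ is a uniform quasigeodesic in $X_\alpha$.*

*Proof.* For $y\in X_\alpha$, choose a foot in $F_b$ and let $q(y)$ be its nearest-point projection to $\lambda$ in $F_b$. The map $q$ fixes $\lambda$ pointwise, so it suffices to prove that $q$ is uniformly Lipschitz.

Let $y,y'$ be adjacent, and put $z=q(y)$ and $z'=q(y')$. We may assume $d_b(z,z')>C_0$. By (G4) and Lemma 2.4(b), $z\to_C y$ and $z'\to_C y$.

By (G4) in $B$, the concatenation $[\pi x,b]\cup[b,\pi y]$ is a uniform quasigeodesic. By Lemma 2.4(a) it has two $C$-lifts, one through $z$ and one through $z'$, both starting near $x$ and ending near $y$. Transfer them to $[\pi x,\pi y]$. The new lifts have bounded width at both ends. Over a vertex near $b$, they pass near $z$ and $z'$ respectively. The maximum principle bounds $d_X(z,z')$, and hence $d_b(z,z')$. ∎

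**Lemma 4.2.** *Let $\sigma$ be a $K$-lift of a finite geodesic $\alpha$. If a path $\beta$ in $X$ of length at most $n$, where $n\ge2$, joins the endpoints of $\sigma$, then*
$$\sigma\subset N_{C\sqrt{n\log n}}(\beta).$$

*Proof.* Write $\beta=(x_0,\dots,x_m)$. Let $b_i=\alpha(t_i)$ be a nearest point of $\alpha$ to $\pi x_i$, put $h_i=d_B(b_i,\pi x_i)$, and let $u_i$ be a foot of $x_i$ in $F_{b_i}$. Thus $u_0=x_0$ and $u_m=x_m$.

We have $d_B(b_i,b_{i+1})\le C$. Transfer the lift defining $u_{i+1}$ to $[b_i,\pi x_i]$. This gives $u_i'\in F_{b_i}$ with $d_X(u_i',u_{i+1})\le C$ and $u_i'\to_C x_i$. Put $\lambda_i=[u_i,u_i']_{b_i}$. By Lemma 2.4(b), there is a uniform $K_1$ with $z\to_{K_1}x_i$ for all $z\in\lambda_i$.

By Lemma 4.1, an $X_\alpha$-geodesic from $u_i$ to $u_{i+1}$ lies within $C$ of $\lambda_i$. Apply (G1) and (G3) in $X_\alpha$. Each $\sigma(t)$ lies within $\Lambda=C\log n$ of some $\lambda_{i(t)}$, and we may take $\Lambda\ge1$. By projection to $B$ and by (2.1),
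$$|t-t_{i(t)}|\le\Lambda,\qquad d_X(\sigma(t),\beta)\le\Lambda+K_1(h_{i(t)}+1).\tag{4.1}$$

Fix $t_*$ and put $r=d_X(\sigma(t_*),\beta)$. We may assume that $r/\Lambda$ exceeds any prescribed uniform constant, since otherwise the conclusion holds. The lift $\sigma$ is $K$-Lipschitz and ends on $\beta$. So every integer $t\in[t_*,t_*+r/(2K)]$ lies in its domain and satisfies $d_X(\sigma(t),\beta)\ge r/2$. For these $t$, (4.1) gives $h_{i(t)}\ge r/(4K_1)$.

Choose $N\ge\max\{2,r/(C\Lambda)\}$ such integers, pairwise more than $2\Lambda+C_0$ apart. For two of the corresponding indices $i,j$, (4.1) gives $d_B(b_i,b_j)>C_0$. By (G4),
$$|i-j|\ge d_B(\pi x_i,\pi x_j)\ge h_i-C_0\ge r/(8K_1).$$
Therefore $n\ge(N-1)r/(8K_1)\ge r^2/(C\log n)$. ∎

**Proof of Theorem B.** It remains to show that $X$ is hyperbolic. Let $(x_i)_{i\in\mathbb Z/n}$ be an 18-bi-Lipschitz cycle in $X$. We show that $n$ is bounded.

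*Step 1: two distant points of the cycle are almost joined by two lifts.* Put $b=\pi x_0$, choose feet $u_i\in F_b$ of the $x_i$, and let $\lambda_i=[u_i,u_{i+1}]_b$. By Lemma 2.4(b), there is a uniform $K$ with $z\to_Kx_i$ for all $z\in\lambda_i$.

Cut the cycle into four arcs of length at least $\lfloor n/4\rfloor$. In $F_b$, apply (G5) to the feet of the four cut points, and then apply (G3) to the two close sides. We obtain points $x=x_i$ and $y=x_j$ on opposite arcs, and points $z\in\lambda_i$ and $z'\in\lambda_j$, such that
$$d_b(z,z')\le C\log n,\qquad d_X(x,y)\ge\lfloor n/4\rfloor/18.\tag{4.2}$$
Let $\tau,\tau'$ be lifts witnessing $z\to_Kx$ and $z'\to_Ky$. Each has at most $n/2$ steps. When we use these lifts as parts of paths, we fill in their steps, and the gaps from their ends to $x$ and $y$, by geodesics of length at most $K$.

*Step 2: removing the overlap.* Choose $\rho=C\sqrt{n\log n}$ so that Lemma 4.2 gives the bound $\rho$ for $K$-lifts and paths of length at most $5Kn$. For large $n$ we have $K<\rho$, $d_X(z,z')\le\rho$ and $2\rho\le n$.

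Let $c$ be the last point of $\tau$ within $2\rho$ of $\tau'$, and choose $c'\in\tau'$ with $d_X(c,c')\le2\rho$. Let $\tau_1,\tau_1'$ be the tails of $\tau,\tau'$ starting at $c,c'$. Let $P$ be the path from $x$ to $y$ that follows $\tau_1$ backwards, then $[c,c']$, then $\tau_1'$.

*Step 3: $P$ lies near both arcs of the cycle from $x$ to $y$.* Let $\beta$ be either arc. The endpoints of $\tau_1$ are joined by a path of length at most $5Kn$ following $[c,c']$, $\tau_1'$ and $\beta$. By Lemma 4.2, each point of $\tau_1$ is within $\rho+K<2\rho$ of $[c,c']\cup\tau_1'\cup\beta$. By the choice of $c$, each point of $\tau_1$ is therefore within $4\rho$ of $c$ or within $2\rho$ of $\beta$.

The last point of $\tau_1$ within $4\rho$ of $c$ is either the end of $\tau_1$ or is followed by a point within $2\rho$ of $\beta$. In both cases $d_X(c,\beta)\le7\rho$. Hence $\tau_1\cup[c,c']\subset N_{11\rho}(\beta)$.

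Now apply Lemma 4.2 to $\tau_1'$ and the path following $[c',c]$, $\tau_1$ and $\beta$. This gives $\tau_1'\subset N_{13\rho}(\beta)$. Thus $P\subset N_{14\rho}(\beta)$ for both choices of $\beta$.

*Step 4: conclusion.* Because the cycle is bi-Lipschitz, a point within $14\rho$ of both arcs is within $C\rho$ of $x$ or $y$. Since $P$ is a path from $x$ to $y$, we get
$$d_X(x,y)\le C\sqrt{n\log n}.$$
With (4.2), this bounds $n$. The cycle criterion completes the proof. ∎

## 5. Geodesics and fibers

The next proposition replaces the quasiconvexity of ladders between global sections.

**Proposition 5.1.** *Let $X\to B$ be a bundle with $X$ hyperbolic. There is a uniform $K$ with the following property. Let $x,y\in X$ have feet $u,v\in F_b$, and put $\lambda=[u,v]_b$ and $\gamma=[x,y]_X$. Then:*

*(a) for every $w\in\gamma$ there is $z\in\lambda$ with $z\to_Kw$;*

*(b) for every $z\in\lambda$ there is $w\in\gamma$ with $z\to_Kw$.*

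*Proof.* The base is hyperbolic by Lemma 3.2. Fix a large uniform $K_0$, subject to two lower bounds given below. Let $U$ be the union of all $K_0$-lifts of geodesics whose initial points lie on $\lambda$. Then $U\supset\lambda\cup\{x,y\}$.

A *link* is a pair of points of $U$ that either lie on one such lift or are at uniformly bounded distance. The bound may depend on $K_0$. By (G1), a geodesic joining the two points of a link lies in $N_C(U)$.

*Claim 1. Let $w,w'\in X$ be adjacent. Let $q,q'$ be the projections to $\lambda$ of any feet of $w,w'$ in $F_b$. Then $q,q'$ are joined by a chain of at most three links.*

If $d_b(q,q')\le C_0$, one link suffices. Otherwise (G4) and Lemma 2.4(b) give $q\to_{K_1}w$ and $q'\to_{K_1}w$, with $K_1$ independent of $K_0$. Require $K_0\ge K_1$. The two lifts and the gap between their ends give three links.

*Claim 2. Each $w\in U$ has a foot in $F_b$ whose projection $q$ to $\lambda$ is joined to $w$ by at most three links.*

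Let $\sigma$ be a $K_0$-lift of a geodesic, running from a point of $\lambda$ to $w$. Let $\sigma'$ be a 1-lift of the same geodesic ending at $w$. Use the foot $\sigma'(0)$, and denote the rungs between $\sigma$ and $\sigma'$ by $\mu_t$. By (G4), $q$ is within $C_0$ of $\mu_0$.

Let $e\in\mu_t$, where $\mu_t$ is not the last rung, and let $s$ be a neighbor of $\sigma(t)$ in the next fiber. Apply Lemma 2.1 with $D=1$ to $\mu_t$ and the fiber geodesic $[s,\sigma'(t+1)]$. By slimness of triangles in that fiber, $e$ is within $K_2$ of
$$\mu_{t+1}\cup[s,\sigma(t+1)],$$
where **$K_2$ is independent of $K_0$**. The second segment has length at most $\eta(K_0+1)$. So either $e$ is within $K_2$ of $\mu_{t+1}$, or $e$ is within $K_2+\eta(K_0+1)+1$ of $\sigma(t)$.

Require $K_0\ge K_2+C_0$. Starting at $q$, we can then build a $K_0$-lift from rung to rung until it comes uniformly close to $\sigma$. This happens at the latest at the last rung, which is $\{w\}$. That lift, a bounded gap, and a tail of $\sigma$ give three links. This proves Claim 2.

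By the claims, points $w,w'\in U$ at distance $m$ are joined by at most $3m+6$ links. By (G3),
$$[w,w']\subset N_{C\log(m+2)}(U).\tag{5.1}$$

We remove the logarithm as in the usual proof of the Morse lemma [BH, III.H.1.7]. Let $e\in\gamma$ maximize the distance to $U$, and call this distance $D$. Let $e_\pm$ be the points of $\gamma$ at distance $2D$ on either side of $e$, or the endpoints of $\gamma$ if these come first. Let $w_\pm\in U$ be nearest to $e_\pm$.

Then $d_X(w_-,w_+)\le6D$, and both segments $[e_\pm,w_\pm]$ stay at distance at least $D$ from $e$. Slimness of quadrilaterals and (5.1) give $D\le C\log(6D+2)+C$. So $D$ is uniformly bounded, and Lemma 2.4(a) proves (a).

For (b), write $\gamma=(w_0,\dots,w_m)$ and choose $z_i\in\lambda$ with $z_i\to_Kw_i$. Also $u\to_1w_0$ and $v\to_1w_m$. The subsegments of $\lambda$ between consecutive terms of $u,z_0,\dots,z_m,v$ cover $\lambda$. Apply Lemma 2.4(b) to each and enlarge $K$. ∎

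**Corollary 5.2.** *If $X$ is hyperbolic, each inclusion $F_b\to X$ satisfies* (M).

*Proof.* Let $o,u,v\in F_b$. Suppose $[u,v]_X$ passes within $r$ of $o$. By Proposition 5.1(a) and (2.1),
$$d_b(o,[u,v]_b)\le\eta\bigl(r+K(r+1)\bigr).$$
Now use (G2). ∎

## 6. Proof of Theorem D

A reduction to vertical and horizontal sequences is used for trees of spaces in [HS]. Here we show that any two points with large Gromov product are joined by at most nine vertical, horizontal or short steps, all far from $o$.

If $h$ satisfies (M), then (V) follows from Corollary 5.2 and (H) follows from (G1).

Conversely, assume (V) and (H). Take $K$ from Proposition 5.1 for $Y$. Call a pair of points **$r$-elementary** if it is one of the following:

1. the endpoints of a geodesic of $F$ at fiber distance at least $r$ from $o$;
2. the endpoints of a $K$-lift of a geodesic, where the lift stays at distance at least $r$ from $o$;
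3. two points at distance at least $r$ from $o$ and within $C_1$ of each other.

The constant $C_1$ is determined below and does not depend on $r$.

Condition (H) for lifts of length zero says that $h$ is proper. So if $(y_n,y_n')$ is $r_n$-elementary and $r_n\to\infty$, then $h(y_n)\sim h(y_n')$. By (G2), it now suffices to prove the following.

> For every $r$ there is $R$ such that, if $\gamma=[y,y']_Y$ is at distance at least $R$ from $o$, then $y,y'$ are joined by a chain of at most nine $r$-elementary pairs.

Choose an integer $\ell>\max\{r,\eta((K+1)r)\}$. Consider a $K$-lift of a geodesic, starting at a point $z\in F$ with $d_F(o,z)\ge\ell$. It stays at distance at least $r$ from $o$. Indeed, a point of the lift within $r$ of $o$ would occur within its first $r$ steps, giving $d_Y(o,z)\le(K+1)r$.

Let $u,u'\in F$ be feet of $y,y'$, and put $\lambda=[u,u']_F$. If $d_F(o,\lambda)\ge\ell$, the chain $y,u,u',y'$ works.

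Otherwise let $v,v'$ be the first and last points of $\lambda$ at fiber distance at most $\ell$ from $o$. We define a $K$-lift $\tau$ starting at $v$ and ending at a point $e$ within $K$ of $\gamma$.

- If $v=u$, take the lift from $u$ to $e=y$.
- If $v\ne u$, take the lift given by Proposition 5.1(b). In this case the segment of $\lambda$ from $u$ to $v$ stays at fiber distance at least $\ell$ from $o$. So $(y,u)$, $(u,v)$ and $(v,e)$ are $r$-elementary.

Thus $y$ is joined to $e$ by at most three elementary pairs. Define $\tau'$ and $e'$ from $v'$ in the same way.

Since $e,e'$ are within $K$ of $\gamma$, we have $(e|e')_o\ge R-C$. By (G2), $[o,e]$ and $[o,e']$ contain points within $C$ of each other and at distance at least $R-C$ from $o$. The sides $[o,v]$ and $[o,v']$ have length at most $\ell$. For large $R$, slimness of the triangles $ove$ and $ov'e'$, together with (G1), therefore gives $c\in\tau$ and $c'\in\tau'$ with
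$$d_Y(c,c')\le C_1,\qquad d_Y(o,c),\,d_Y(o,c')\ge R-C.$$
Here $C_1$ and $C$ are independent of $r$ and $\ell$.

Parametrize $\tau$ with $\tau(0)=v$. Then $c=\tau(t)$ with $t\ge(R-C-\ell)/K$. Projection to $A$ gives $d_Y(o,\tau(s))\ge s$ for all $s$. So for large $R$, the tail of $\tau$ from $c$ to $e$ stays at distance at least $r$ from $o$. The same holds for $\tau'$. The pairs $(e,c)$, $(c,c')$ and $(c',e')$ are then $r$-elementary, and they complete the chain. ∎

## 7. Morphisms and pullbacks

Fix a morphism $(f,g)$ from $p:Y\to A$ to $\pi:X\to B$, with $X$ hyperbolic. We first show that flaring of $Y$ strongly restricts $g$.

**Lemma 7.1.** *Suppose $Y$ flares. In each case below there are uniform $k,M$ such that the conclusion holds for every finite geodesic $\alpha$ in $A$.*

*(a) Suppose the fibers of $Y$ are unbounded and the fiber maps are uniform quasi-isometric embeddings. Then $\alpha$ is a concatenation of at most two segments, on each of which $g\alpha$ is a $k$-quasigeodesic.*

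*(b) Suppose the fibers are bounded and the fiber maps are uniform quasi-isometries. Then $\alpha$ is a concatenation of at most five segments. On each, either $g\alpha$ is a $k$-quasigeodesic, or the fibers of $Y$ over both endpoints have diameter less than $M$.*

*Proof.* Let $n,M,\nu$ be the flaring constants for $K=1$, and let $[0,T]$ be the domain of $\alpha$. Suppose a positive function $w$ satisfies
$$|\log w(s)-\log w(t)|\le C\,d_B(g\alpha(s),g\alpha(t))+C,\tag{7.1}$$
$$\max\{w(t-n),w(t+n)\}\ge\nu w(t)\qquad(n\le t\le T-n).\tag{7.2}$$
We claim that $\alpha$ then splits as in (a).

Put $\Delta_j=\log w((j+1)n)-\log w(jn)$. By (7.2), if $\Delta_{j-1}>-\log\nu$, then $\Delta_j\ge\log\nu$. So there is $j_0$ with $\Delta_j\le-\log\nu$ for $j<j_0$ and $\Delta_j\ge\log\nu$ for $j>j_0$. Since $g$ is Lipschitz, (7.1) bounds the variation of $\log w$ on intervals of length $n$. Thus on each of $[0,j_0n]$ and $[j_0n,T]$,
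$$|\log w(s)-\log w(t)|\ge\frac{\log\nu}{n}|s-t|-C.$$
Comparing with (7.1) proves the claim.

(a) Choose two 1-lifts $\sigma,\sigma'$ of $\alpha$ with very distant initial points. By Lemma 2.1, we can make all their widths $w(t)$ exceed any prescribed number, which may depend on $T$. In particular (7.2) holds.

Let $w'(t)$ be the fiber distance between $f\sigma(t)$ and $f\sigma'(t)$. For large widths, $w/C\le w'\le Cw$. Put $m=d_B(g\alpha(s),g\alpha(t))$, so that $m\le CT$. The Lipschitz map of Lemma 2.1 gives
$$w'(t)\le\eta(3)^m w'(s)+2\eta(CT)\le2\eta(3)^m w'(s),$$
provided the widths were chosen large enough in terms of $T$. This proves (7.1) with a constant independent of $T$.

(b) Put $w(t)=\max\{1,\operatorname{diam}p^{-1}(\alpha(t))\}$, using the fiber metrics. For adjacent $b,b'\in B$,
$$\operatorname{diam}F_{b'}\le\eta(3)\operatorname{diam}F_b+2\eta(2).$$
So $b\mapsto\log\max\{1,\operatorname{diam}F_b\}$ is Lipschitz. Since the fiber maps are uniform quasi-isometries, (7.1) follows.

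Whenever the fiber over $\alpha(t)$ has diameter at least $M$, apply flaring to lifts through two points realizing that diameter. This gives the inequality in (7.2) at $t$. If no fiber along $\alpha$ has diameter less than $M$, the claim applies to all of $\alpha$. Otherwise let $t_1,t_2$ be the first and last times at which the diameter is less than $M$. Apply the claim to $[0,t_1]$ and $[t_2,T]$, and keep $[t_1,t_2]$ as one segment. ∎

We also need two observations.

**(P)** *If $g$ and one fiber map $f_a$ are proper, then $f$ is proper.* Suppose $f(y_n)$ is bounded. Then $p(y_n)$ is bounded, so the feet $u_n\in p^{-1}(a)$ of the $y_n$ are at bounded distance from them. Hence $f(u_n)$ is bounded in $X$, and so in $F_{g(a)}$. Therefore $u_n$ and $y_n$ are bounded.

**(Q)** *If $f$ is proper, the conclusion of* (H) *holds for $f$ along any sequence of $K$-lifts $\sigma_n$ for which the maps $gp\sigma_n$ are uniform quasigeodesics.* In that case the $f\sigma_n$ are uniform quasigeodesics leaving every bounded set, and (G1) and (G2) apply.

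**Proof of Theorem C.** (1) The base $B$ is hyperbolic by Theorem B. So is $A$, since $g$ is a quasi-isometric embedding. If the fiber maps are uniform coarse embeddings, Lemma 3.1 and Theorem B show that $Y$ is hyperbolic.

Now suppose $Y$ is hyperbolic and $f_a$ satisfies (M). Corollary 5.2 for $X$ gives (V) on the fiber over $a$. Observations (P) and (Q) give (H). Apply Theorem D.

(2) Properness is necessary for (M). Conversely, suppose $f$ is proper. Quasi-isometric embeddings satisfy (M), so Corollary 5.2 gives (V). The bundle $Y$ flares by Theorem B. Lemma 7.1(a), observation (Q) and transitivity of $\sim$ give (H). Apply Theorem D.

Finally, suppose $g$ is a coarse embedding. Split a geodesic $\alpha:[0,T]\to A$ at a time $t_0$ as in Lemma 7.1(a). Let $R$ be the Gromov product of $g\alpha(0)$ and $g\alpha(T)$ at $g\alpha(t_0)$. By (G1) and (G2), there are $s\le t_0\le t$ such that $g\alpha(s)$ and $g\alpha(t)$ are within $C$ of each other and at distance at least $R-C$ from $g\alpha(t_0)$.

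Since $g$ is a coarse embedding, $t-s$ is uniformly bounded. Since $g$ is Lipschitz, so is $R$. Hence $d_B(g\alpha(0),g\alpha(T))\ge T/k-C$, and $g$ is a quasi-isometric embedding. ∎

**Proof of Theorem A.** Part (1) follows from C(1). Part (3) follows from (1) and C(2).

For (2), Theorem B shows that $A$ and $B$ are hyperbolic and that $Y$ flares.

First, $f$ is proper if and only if $g$ is. One direction is (P). For the other, suppose $f$ is proper and $g(a_n)$ is bounded. By path lifting and uniform coarse surjectivity of the fiber maps, there are $y_n\in p^{-1}(a_n)$ with $f(y_n)$ bounded. Then $y_n$ is bounded, and so is $a_n$.

*Unbounded fibers.* By C(2), $f$ satisfies (M) exactly when it is proper. By Lemma 7.1(a), (G1) and (G2), the same is true of $g$. This proves both assertions.

*Bounded fibers.* Suppose that either $f$ or $g$ satisfies (M). Then both are proper. The projections $p$ and $\pi$ are also proper, since the preimage of an $r$-ball lies within $r$ of one fiber.

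If $x_n,x_n'\in X$ lie in fibers of uniformly bounded diameter, then
$$x_n\sim x_n'\iff\pi x_n\sim\pi x_n'.\tag{7.3}$$
Indeed, 1-lifts of $[\pi x_n,\pi x_n']$ are geodesics with endpoints at bounded distance from $x_n,x_n'$. They leave every bounded set exactly when their projections do.

Let $\alpha_n$ be geodesics in $A$ with $K$-lifts $\sigma_n$. Suppose the $\alpha_n$, or equivalently the $\sigma_n$, leave every bounded set. Consider the statements:

- (i) the $g$-images of the endpoints of $\alpha_n$ are related by $\sim$;
- (ii) the $f$-images of the endpoints of $\sigma_n$ are related by $\sim$.

We show that both hold. By transitivity and passage to subsequences, it suffices to treat the two kinds of segments in Lemma 7.1(b).

If the $g\alpha_n$ are uniform quasigeodesics, both statements follow from properness and (G1). If the end fibers have diameter less than $M$, then (i) and (ii) are equivalent by (7.3). One of them holds because $g$ or $f$ satisfies (M), so both hold.

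Statement (i) says that $g$ satisfies (M). Statement (ii) is (H) for $f$, and (V) holds by Corollary 5.2. So $f$ satisfies (M) by Theorem D. ∎

**Proof of Corollary E.** Let $Q_1$ be the image of $H$ in $Q=G/N$. Choose finite generating sets of $G$ and $H$ containing generating sets of $N$ and $H\cap N$ respectively. The Cayley graphs then form bundles over those of $Q$ and $Q_1$ [MS, Example 1.8], and the inclusions form a morphism.

The fibers are unbounded. The fiber maps are translates of the quasi-isometric embedding $H\cap N\to N$. The base map $Q_1\to Q$ is a coarse embedding, as is any inclusion of finitely generated groups. Apply both parts of Theorem C. ∎

## 8. Examples

We describe these examples as length metric bundles. They yield graph bundles by [KS, Proposition 4.1].

**A hyperbolic bundle with no section.** Give $X=\mathbb R^4$ the metric
$$dt^2+e^{-2t}(dx^2+dy^2)+e^{-4t}(dz-x\,dy)^2.$$
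This is a left-invariant metric on the solvable group model of the complex hyperbolic plane, so $X$ is hyperbolic. Forgetting $z$ is a Riemannian submersion onto $\mathbb H^3$. Its fibers are lines, and they are uniformly properly embedded by homogeneity.

Suppose $z=z(q,t)$, with $q=(x,y)$, were a coarsely Lipschitz section. By homogeneity, two points of $X$ at bounded distance satisfy
$$|z'-z-x(y'-y)|\le Ce^{2t}.$$
Taking $q'=q$ and summing a geometric series shows that $\zeta(q)=\lim_{t\to-\infty}z(q,t)$ exists, with $|\zeta(q)-z(q,t)|\le Ce^{2t}$. Taking $e^t=|q-q'|$ then gives
$$|\zeta(q')-\zeta(q)-x(y'-y)|\le C|q-q'|^2.$$
Thus $d\zeta=x\,dy$, which is impossible. So Theorems A and B apply to bundles that have no global quasi-isometric section.

**A base map that is not a coarse embedding.** Let $X=\mathbb H^2$, with metric $dt^2+e^{2t}dx^2$, fibered over the $t$-axis. Let $A$ be a rooted trivalent tree and let $g$ be the distance to the root. From the midpoint of any geodesic in $A$, the function $g$ increases at unit speed in at least one direction. The pullback therefore flares and is hyperbolic. Since $g$ is proper, Theorem A(2) gives a CT map, although $g$ is not a coarse embedding.

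**Theorem A(2) does not extend to all morphisms.** Keep the same $X$, and let $Y=A$ be a ray, with one-point fibers. Let $f$ be a Lipschitz path along which $t\to+\infty$ while $x$ oscillates between $0$ and $1$. The base map and all fiber maps satisfy (M), but $f$ has no limit in $\partial X$. So in Theorem C(1), the hypothesis on $g$ cannot be weakened to (M).
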